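\documentclass[a4paper,11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{corollary}[proposition]{Corollary}

\newenvironment{proofof}[1]{\smallskip\noindent\textbf{Proof of #1.}\ }%
{\hfill$\square$\par\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}[1]{\mathbf{C}^{#1}}
\newcommand{\W}[2]{\mathbf{W}^{#1,#2}}
\newcommand{\Lip}{\mathbf{Lip}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\diag}{\mathop{\rm diag}}
\renewcommand{\theta}{\vartheta}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title{Vanishing Shocks and Initial Data Identification in\\
Nonconvex Hamilton--Jacobi Equations}
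\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  \noindent For a strictly convex Hamiltonian, a $\C1$ profile is
  reached by at most one initial datum, and singularities never
  disappear. We prove that both properties fail for \emph{every}
  smooth Hamiltonian whose Hessian is indefinite at some point. There
  is always a solution whose singularities vanish in finite time,
  leaving a $\C{1,1}$ profile that is attained from an infinite
  dimensional set of data. Hence, among Hamiltonians with invertible
  Hessian, each of the two properties characterizes the convex and the
  concave ones. For indefinite quadratic Hamiltonians, a $\C\infty$
  profile can be attained from data that are completely arbitrary on a
  ball of any prescribed size.

  \medskip

  \noindent\textit{2020 Mathematics Subject Classification:} 35F21,
  35R30, 49L25, 35A21.
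\end{abstract}

\section{Introduction}
\label{sec:Intro}

The viscosity solutions to the Hamilton--Jacobi equation
\begin{equation}
  \label{eq:HJ}
  \partial_t U + H(DU) = 0 \,, \qquad (t,x) \in [0,T] \times \R^d \,,
\end{equation}
define a semigroup $S_t$ on Lipschitz continuous functions. This
semigroup is not injective, since the characteristics that run into a
shock take their part of the initial datum with them. The
identification problem asks to describe, for a given profile $W$, the
set
\begin{equation}
  \label{eq:IT}
  I_T(W) := \left\{ U_o \in \Lip(\R^d;\R) \colon S_T U_o = W \right\} .
\end{equation}

For strictly convex $H$ the answer is known. In one space dimension,
Colombo and Perrollaz~\cite{CP} integrate the equation backward from
$W$ and then split the initial line in two parts. On the first one,
reached by the backward characteristics from the regular points of
$W$, the datum is determined. The second one consists of the shadows
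of the shocks of $W$, where the datum only has to stay above an
obstacle. Esteve and Zuazua~\cite{EZ} obtained this description in any
dimension; see~\cite{CPS,EYZ,LZ} for further developments. In
particular, two rules hold:
\begin{description}
\item[(U)] if $W \in \C1(\R^d;\R)$, then $I_T(W)$ has at most one
  element;
\item[(P)] if $S_T U_o \in \C1(\R^d;\R)$, then
  $(t,x) \mapsto S_t U_o(x)$ is differentiable on
  $\left]0,T\right[ \times \R^d$.
\end{description}
Thus, information is lost only in shocks, and a shock remains visible
forever. The first rule is backward uniqueness for regular profiles.
The second one is the weakest form of the propagation of
singularities, a subject that goes back to~\cite{CS,AC}, is surveyed
in~\cite{CC} and was recently advanced in~\cite{CCHW,CCHWei}, for
convex Hamiltonians.

Nonconvex Hamiltonians, such as those of differential games, lack the
Hopf--Lax formula on which the results above rest. Moreover, their
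shocks may emit characteristics, see~\cite{Dafermos} in one dimension
and~\cite{EvansEnv,Melikyan} in several. The closest work known to us
is that of Barron, Cannarsa, Jensen and Sinestrari~\cite{BCJS}, who
study whether a solution that can be run both forward and backward is
of class $\C1$, and show that in general it need not be. To our
knowledge, it was not known whether~\textbf{(U)} and~\textbf{(P)}
survive without convexity in dimension $d \geq 2$.

We prove that they do not, and that the failure is universal: both
rules are violated as soon as $D^2H$ has eigenvalues of both signs at
a single point, see Theorem~\ref{thm:main}. This settles the question
for all smooth Hamiltonians with invertible Hessian, see
Corollary~\ref{cor:char}. For the simplest such equation,
$\partial_t U + \partial_x U \, \partial_y U = 0$, much more is true.
By Theorem~\ref{thm:quad}, a $\C\infty$ profile may carry no
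information at all on the values of the datum in a given ball.

The method comes from~\cite{CP}. We build a solution starting from its
future, by following characteristics, and we then use the freedom left
in the shadow of a singularity, with barriers in the role of the
obstacle. What is new is that the singularity casting the shadow no
longer exists at time $T$. Two mechanisms achieve this. In the first
one, the normal to a shock rotates until it crosses a null direction
of $D^2H$, and the shock dissolves. The effect is reminiscent of the
forward--backward regularization of Lasry and Lions~\cite{LL}, although
here $H$ does not depend on time. In its last stage, the shock is a
contact surface of the kind described in~\cite{EvansEnv,Melikyan}. In
the second mechanism, a centered compression wave, as in the extremal
solution of~\cite{CP}, goes through its focus and re-emerges as a
smooth wave. A centered saddle wave also occurs in the known explicit
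solution to $\partial_t U + \partial_x U \, \partial_y U = 0$ with
datum $|x|-|y|$, see~\cite{BCJS,EvansEnv}, whose kinks however persist.

Three matters are left open. We exhibit large subsets of $I_T(W)$, but
we do not describe the whole set. For a general $H$, our profile is of
class $\C{1,1}$ and we do not know if it can be made $\C2$. Finally, we
say nothing about Hamiltonians whose Hessian is semidefinite at every
point but changes sign.

The statements are in Sections~\ref{sec:Not} to~\ref{sec:Geo}. Their
proofs follow, in the same order, in Sections~\ref{sec:pNot}
to~\ref{sec:pGeo}.

\section{Notation and Preliminary Results}
\label{sec:Not}

We fix $T>0$ and $H \in \C\infty(\R^d;\R)$. Functions in $\Lip$ are
globally Lipschitz continuous, possibly unbounded, and $\C{1,1}$ is the
class of functions with a globally Lipschitz gradient. The space
gradient is $D$, the space--time gradient is $\nabla = (\partial_t,D)$,
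and $B_r$ is the open ball of radius $r$ about the origin. We view
$D^2H(p)$ both as a matrix and as a bilinear form, and we set
\begin{displaymath}
  \HH(\tau,p) := \tau + H(p) \,,
\end{displaymath}
so that~\eqref{eq:HJ} reads $\HH(\nabla U)=0$.

\begin{definition}
  \label{def:sol}
  A Lipschitz function is a \emph{subsolution} to~\eqref{eq:HJ} if
  $\HH \leq 0$ on its superdifferential at every interior point of its
  domain. It is a \emph{supersolution} if $\HH \geq 0$ on its
  subdifferential at every such point, and a \emph{solution} if it is
  both.
\end{definition}

We use the following classical facts, see~\cite{Barles,CL}
and~\cite[Chapters~3 and~10]{Evans}.

\begin{proposition}
  \label{prop:classical}
  Let $M>0$ and $\Lambda_M := \max_{|p|\leq M} |DH(p)|$.
  \begin{enumerate}[label={\sl(F\arabic*)}]
  \item \label{F1} Each $U_o \in \Lip(\R^d;\R)$ is the initial datum of
    a unique solution $S_tU_o$, and the Lipschitz constant of $S_tU_o$
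    does not exceed that of $U_o$.
  \item \label{F2} Let $U$ be a subsolution and $V$ a supersolution on
    $[t',t''] \times (x_o+B_R)$, with $|DU|, |DV| \leq M$. If
    $U \leq V$ at $t=t'$, then $U \leq V$ wherever
    $|x-x_o| < R - \Lambda_M (t-t')$.
  \item \label{F3} There is $t_M>0$ such that, if
    $\|DU_o\|_{\W1\infty} \leq M$, then $S_tU_o \in \C{1,1}$ for
    $t \in [0,t_M]$. If moreover $U_o \in \C\infty$, then the solution
    is of class $\C\infty$ on $[0,t_M] \times \R^d$.
  \item \label{F4} A Lipschitz function that is a solution for $t<t_o$
    and for $t>t_o$ is a solution.
  \end{enumerate}
\end{proposition}

The obstacle of the convex theory is replaced by the following notion.

\begin{definition}
  \label{def:barrier}
  Let $U$ be a solution on $[0,T]\times\R^d$. An \emph{upper barrier}
  for $U$ is a supersolution $\overline U \geq U$ on
  $[0,T']\times\R^d$, for some $T' \in \left]0,T\right]$, such that
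  $\overline U(T') = U(T')$. A \emph{lower barrier} is a subsolution
  $\underline U \leq U$ with the same property.
\end{definition}

\begin{lemma}
  \label{lem:barrier}
  Let $\underline U$ and $\overline U$ be a lower and an upper barrier
  for $U$. Then, every $V_o \in \Lip(\R^d;\R)$ with
  $\underline U(0) \leq V_o \leq \overline U(0)$ belongs to
  $I_T\left(U(T)\right)$.
\end{lemma}

All our constructions take place in the plane. Given $p_o \in \R^d$ and
linearly independent $e,e' \in \R^d$, we call \emph{section} of $H$ the
Hamiltonian on $\R^2$
\begin{equation}
  \label{eq:section}
  K(q) := H(p_o + q_1 e + q_2 e') - H(p_o)
  - DH(p_o)\cdot(q_1 e + q_2 e') \,.
\end{equation}
With $\pi x := (e\cdot x, e'\cdot x)$, the \emph{lift} of a function $u$
defined on $[0,T]\times\R^2$ is
\begin{equation}
  \label{eq:lift}
  U(t,x) := p_o\cdot x - t \, H(p_o)
  + u\left(t, \pi\left(x - t \, DH(p_o)\right)\right) .
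\end{equation}

\begin{lemma}
  \label{lem:lift}
  The lift of a subsolution, or supersolution, for $K$ is a
  subsolution, or supersolution, for $H$. Hence, solutions lift to
  solutions and barriers lift to barriers.
\end{lemma}

The next lemma turns local solutions into global ones without creating
singularities.

\begin{lemma}
  \label{lem:cut}
  Let $H(0)=0$. For all $r,M>0$ there is $t_*>0$ with the following
  property. Let $t_1 \in \left]0,t_*\right]$ and let $\tilde U$ be a
  solution on $[-t_1,t_1]\times B_{6r}$ such that
  \begin{displaymath}
    |\tilde U| + |D\tilde U| \leq M
    \quad\mbox{ and }\quad
    \|\tilde U(-t_1)\|_{\W2\infty(B_{6r}\setminus \overline{B_r})} \leq M \,.
  \end{displaymath}
  Then, there are compactly supported solutions $U$ and $\hat U$ on
  $[-t_1,t_1]\times\R^d$ such that $U=\tilde U$ for $|x|<4r$,
  $U=\hat U$ for $|x|>3r$, and $\hat U(t) \in \C{1,1}$ for all $t$. If
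  $\tilde U(-t_1)$ is smooth on $B_{6r}\setminus \overline{B_r}$, then
  $\hat U$ is smooth.
\end{lemma}

\section{Construction of Two Remarkable Solutions}
\label{sec:Constr}

In this section $d=2$, and subscripts on $H$ denote partial derivatives.
Where $\det D^2H<0$, the form $D^2H$ has two null directions. Their
integral curves are the asymptotic curves of the graph of $H$. We
consider first the case in which one of these curves is bent:
\begin{displaymath}
  \textbf{(C):} \qquad
  H(0)=0\,,\quad DH(0)=0\,,\quad H_{11}(0)=0\,,\quad H_{12}(0)=1\,,
  \quad H_{111}(0)>0 \,.
\end{displaymath}

\begin{theorem}
  \label{thm:C}
  Let~\textbf{\textup{(C)}} hold. Then, there is a compactly supported
  solution $U$ on $[0,T]\times\R^2$ such that:
  \begin{enumerate}[label={\sl(C\arabic*)}]
  \item \label{C1} for all $t \in \left[0,T/2\right[$, $DU(t)$ jumps
    across an arc;
  \item \label{C2} for all $t \in \left]T/2,T\right]$,
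    $U(t) \in \C{1,1}(\R^2;\R)$;
  \item \label{C3} $U$ has an upper barrier $\overline U$ with
    $\overline U(0) \neq U(0)$.
  \end{enumerate}
\end{theorem}

The shock of this solution is compressive on both sides at first, and
this is when information is lost. It then becomes a contact
discontinuity, emits characteristics on one side, and shrinks to a
point.

This mechanism is not available when all asymptotic curves are straight:
\begin{displaymath}
  \textbf{(S):} \qquad
  \begin{array}{l}
    H(0)=0\,,\quad DH(0)=0\,,\quad D^2H(0)=\diag(1,-1)\,,
    \mbox{ and for all $p$ near $0$}
    \\[2pt]
    D^2H(p)(n,n)=0 \quad\Longrightarrow\quad D^3H(p)(n,n,n)=0 \,.
  \end{array}
\end{displaymath}
Here, a different construction gives a stronger conclusion.

\begin{theorem}
  \label{thm:S}
  Let~\textbf{\textup{(S)}} hold. Then, there is a compactly supported
  solution $U$ on $[0,T]\times\R^2$ such that:
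  \begin{enumerate}[label={\sl(S\arabic*)}]
  \item \label{S1} $U$ is of class $\C\infty$ away from the point
    $(T/2,0)$, where it is not differentiable;
  \item \label{S2} $U$ has a lower and an upper barrier with
    $\underline U(0) < U(0) < \overline U(0)$ near the origin;
  \item \label{S3} if $H(p) = (p_1^2-p_2^2)/2$, there is $R>0$ such
    that, for every $N>0$, the barriers can be chosen with
    $\underline U(0) + N \leq U(0) \leq \overline U(0) - N$ on $B_R$.
  \end{enumerate}
\end{theorem}

\section{Characterization of Backward Uniqueness}
\label{sec:Char}

We return to an arbitrary dimension. The two cases above exhaust all
Hamiltonians with a saddle point, which leads to our main result.

\begin{theorem}
  \label{thm:main}
  Let $H \in \C\infty(\R^d;\R)$ and assume that, at some point, $D^2H$
  has both a positive and a negative eigenvalue. Then, for every $T>0$
  there are $U_o, \psi \in \Lip(\R^d;\R)$, with $\psi \geq 0$ and
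  $\psi \not\equiv 0$, such that:
  \begin{enumerate}[label={\sl(\roman*)}]
  \item \label{M1} the profile $W := S_TU_o$ is of class $\C{1,1}$;
  \item \label{M2} $(t,x) \mapsto S_tU_o(x)$ is not differentiable at
    some point of $\left]0,T\right[\times\R^d$;
  \item \label{M3} every $V_o \in \Lip(\R^d;\R)$ with
    $U_o \leq V_o \leq U_o+\psi$ belongs to $I_T(W)$.
  \end{enumerate}
\end{theorem}

\begin{corollary}
  \label{cor:char}
  Let $H \in \C\infty(\R^d;\R)$ satisfy $\det D^2H(p) \neq 0$ for all
  $p$, and let $T>0$. Then,
  \begin{displaymath}
    \mbox{\textbf{\textup{(U)}} holds}
    \quad\iff\quad
    H \mbox{ is convex or concave}
    \quad\iff\quad
    \mbox{\textbf{\textup{(P)}} holds.}
  \end{displaymath}
\end{corollary}

\noindent The sufficiency of convexity is known, see~\cite{CP,EZ}, and
we recall its short proof only for completeness. The necessity is new.

\section{Geometric Properties of $I_T(W)$}
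\label{sec:Geo}

For a strictly convex $H$, a non empty $I_T(W)$ is a cone whose vertex
is its least element, and it reduces to this vertex when $W$ is smooth,
see~\cite{CP,EZ}. Nothing of this picture remains for a saddle.

\begin{theorem}
  \label{thm:quad}
  Let $H(p) = \frac12 \, Ap\cdot p$, where the symmetric matrix $A$ has
  eigenvalues of both signs. For every $T>0$ and every open ball
  $B \subset \R^d$ there are $U_o^*, W \in \Lip \cap \C\infty$ such that:
  \begin{enumerate}[label={\sl(G\arabic*)}]
  \item \label{G1} every $V_o \in \Lip(\R^d;\R)$ that coincides with
    $U_o^*$ outside $B$ belongs to $I_T(W)$;
  \item \label{G2} $I_T(W)$ contains an infinite dimensional affine
    space, and has neither a least nor a greatest element;
  \item \label{G3} every Lipschitz function defined on a compact subset
    of $B$ is the restriction of an element of $I_T(W)$.
  \end{enumerate}
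  If $d=2$, then $U_o^*$ and $W$ have compact support.
\end{theorem}

\noindent By~\ref{G3}, singularities of any shape can be placed in $B$.
They all disappear before time $T$ and leave the same smooth profile.

\section{Proofs Related to \S~\ref{sec:Not}}
\label{sec:pNot}

\begin{proofof}{Lemma~\ref{lem:barrier}}
  Letting $R\to+\infty$ in~\ref{F2} gives the comparison principle on
  $\R^d$. Hence, $S_{T'}V_o \leq \overline U(T') = U(T')$, and a second
  comparison on $[T',T]$ yields $S_TV_o \leq U(T)$. The lower barrier
  gives the opposite inequality.
\end{proofof}

\begin{proofof}{Lemma~\ref{lem:lift}}
  After a linear change of variables, the last summand
  in~\eqref{eq:lift} is $u$, seen as a function independent of $d-2$
  further variables. Therefore, the elements of the sub- or
  superdifferential of $U$ are the covectors
  \begin{displaymath}
    \left( \tau - H(p_o) - DH(p_o)\cdot(q_1e+q_2e') \,,\;
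      p_o+q_1e+q_2e' \right)
  \end{displaymath}
  with $(\tau,q)$ in the sub- or superdifferential of $u$. On such a
  covector, $\HH$ equals $\tau+K(q)$.
\end{proofof}

\begin{proofof}{Lemma~\ref{lem:cut}}
  Take $\chi \in \C\infty_c(B_{6r})$ equal to $1$ on $B_{5r}$, and a
  smooth $\zeta$ equal to $0$ near $\overline{B_r}$ and to $1$ outside
  $B_{2r}$. Let $U$ and $\hat U$ be the solutions with data
  $\chi\,\tilde U(-t_1)$ and $\zeta\,\chi\,\tilde U(-t_1)$ at time
  $-t_1$. The Lipschitz constants of these data, and the $\W2\infty$
  norm of the latter, are bounded in terms of $r$ and $M$. For $t_*$
  small, the regularity of $\hat U$ follows from~\ref{F3}, and the two
  identities follow from~\ref{F1} and~\ref{F2}. The supports are compact
  by~\ref{F2}, since $0$ is a solution.
\end{proofof}

\section{Proofs Related to \S~\ref{sec:Constr}}
\label{sec:pConstr}

We write $z=(x,y) \in \R^2$ and $Z=(t,x,y)$. It suffices to construct the
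solutions and their barriers on some time interval $[-t_1,t_1]$, with
$0$ in place of $T/2$. Indeed, equation~\eqref{eq:HJ} is invariant under
\begin{equation}
  \label{eq:scale}
  U \longmapsto \lambda \, U\!\left(\frac t\lambda - t_1, \frac z\lambda\right),
  \qquad \lambda = \frac{T}{2t_1} \,.
\end{equation}

\begin{proofof}{Theorem~\ref{thm:C}}
  Up to Step~5 we work in a neighborhood of the origin, which we shrink
  finitely many times. Neither this neighborhood nor the positive
  constants $c,C$ depend on the small parameter $\delta$ introduced below.

  Let $u$ be the local smooth solution with $u(0,x,y) = -y^2/2$, and set
  $Q := \nabla u$. Since $DH(0)=0$, at the origin we have
  \begin{equation}
    \label{eq:u0}
    Q = 0 \,,\qquad \partial_t Q = 0 \,,\qquad D^2u = \diag(0,-1) \,.
  \end{equation}
  For $q=(q_0,q') \in \R\times\R^2$ and $a \in \R$, define
  \begin{displaymath}
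    j(Z,q,a) := q_0 + \int_0^1 DH\left(Du(Z)+\lambda\,a\,q'\right)\cdot q'
    \,\mathrm{d}\lambda \,,
  \end{displaymath}
  so that
  \begin{equation}
    \label{eq:j}
    \HH\left(Q(Z)+a\,q\right) = a \, j(Z,q,a) \,.
  \end{equation}
  Let $q_o := (0,1,0)$. By~\textbf{(C)}, at the point $(0,q_o,0)$,
  \begin{equation}
    \label{eq:j0}
    j = 0 \,,\qquad j_a = 0 \,,\qquad \partial_{q'} j = 0 \,,\qquad
    j_{aa} = \tfrac13 H_{111}(0) > 0 \,.
  \end{equation}
  In particular, $j$ is strictly convex in $a$ near this point.

  \paragraph{Step 1: The normal rotates.}
  Let $g$ and $b$ be smooth functions of $Z$ with $\nabla g(0)=q_o$,
  $b(0)=0$ and $j(Z,\nabla g,b) \equiv 0$. We claim that
  \begin{equation}
    \label{eq:rot}
    \partial_t \left[ j_a\left(Z,\nabla g(Z),0\right) \right] = 1
    \quad\mbox{ at } Z=0 \,.
  \end{equation}
  Indeed, differentiate $j(Z,\nabla g,b)=0$ with respect to $z$.
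  By~\eqref{eq:u0} and~\eqref{eq:j0}, at the origin
  $\partial_t Dg = -D^2u \; D^2H(0) \, Dg = (0,1)$. Since
  $j_a(Z,\nabla g,0) = \frac12 D^2H(Du)(Dg,Dg)$ and $\partial_t Du(0)=0$,
  the derivative in~\eqref{eq:rot} equals $H_{12}(0)=1$.

  \paragraph{Step 2: The contact surface.}
  By~\eqref{eq:j0}, the equation $j_a=0$ defines a smooth function
  $a=\hat\sigma(Z,q')$. At $t=0$ we have $Du=(0,-y)$, so that $j_a$ does
  not depend on $x$. Hence, the equation
  $j_a\left((0,x,y),(0,1,-m),-y^2\right)=0$ defines a smooth $m=m(y)$
  with $m(0)=0$, because the derivative of its left hand side with
  respect to $m$ is $-H_{12}(0)=-1$ at the origin. Let $f$ be the local
  smooth solution to
  \begin{displaymath}
    j\left(Z,\nabla f,\hat\sigma(Z,Df)\right) = 0 \,,\qquad
    f(0,x,y) = x - \int_0^y m(\eta)\,\mathrm{d}\eta \,.
  \end{displaymath}
  This is a Cauchy problem for a smooth first order equation solved
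  with respect to $\partial_t f$. Note that $\nabla f(0)=q_o$. Set
  $\sigma(Z) := \hat\sigma\left(Z,Df(Z)\right)$. The choice of $m$, and
  \eqref{eq:rot} applied to the identity $j_a(Z,\nabla f,\sigma)=0$, give
  \begin{equation}
    \label{eq:sigma}
    \sigma(0,x,y) = -y^2 \,,\qquad
    \partial_t\sigma(0) = -\frac{3}{H_{111}(0)} < 0 \,.
  \end{equation}
  The convex function $a \mapsto j(Z,\nabla f,a)$ attains at $a=\sigma$
  its minimum value, which is $0$. By~\eqref{eq:j},
  \begin{equation}
    \label{eq:adm1}
    \HH(Q+a\,\nabla f) \geq 0 \qquad \mbox{for all small } a \geq 0 \,.
  \end{equation}
  Define $Q^+ := Q+\sigma\,\nabla f$, call $p^+$ its space component, and
  set $v := DH(p^+)$ and $V := (1,v)$. Evaluating~\eqref{eq:j} and its
  first two derivatives in $a$ at $q=\nabla f$ and $a=\sigma$, we get
  \begin{equation}
    \label{eq:contact}
    \HH(Q^+)=0 \,,\qquad V\cdot\nabla f = 0 \,,\qquad
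    D^2H(p^+)(Df,Df) = \sigma \, j_{aa} \,.
  \end{equation}

  The surface $\Sigma := \{f=0\}$ is a graph $x=X(t,y)$, and $V$ is
  tangent to it. By~\eqref{eq:sigma}, $\sigma(t,X(t,y),y)$ is strictly
  decreasing in $t$. For small $\delta \geq 0$, the curve
  $\Gamma_\delta := \Sigma \cap \{\sigma=\delta\}$ is thus given by
  $t=\theta_\delta(y)$, where $\theta$ is smooth in $(\delta,y)$,
  strictly decreasing in $\delta$, and
  \begin{equation}
    \label{eq:theta}
    -C\,(\delta+y^2) \leq \theta_\delta(y) \leq -c\,(\delta+y^2) \,.
  \end{equation}
  On $\Sigma$, the inequality $\sigma>\delta$ is equivalent to
  $t<\theta_\delta(y)$.

  \paragraph{Step 3: The emitted characteristics do not cross.}
  The Jacobian matrix of $Q^+$ is the sum of a symmetric matrix and of
  $\nabla f \otimes \nabla\sigma$. Hence, for every $Y$ tangent to
  $\Sigma$,
  \begin{displaymath}
    (\partial_V Q^+)\cdot Y = (\partial_Y Q^+)\cdot V
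    = \partial_Y \left[\HH(Q^+)\right] = 0 \,.
  \end{displaymath}
  Therefore, on $\Sigma$,
  \begin{equation}
    \label{eq:mu}
    \partial_V Q^+ = \mu \, \nabla f \quad\mbox{ with }\quad \mu<0 \,,
  \end{equation}
  the sign being due to $\mu(0)=\partial_t\sigma(0)$, which follows
  from~\eqref{eq:u0} and $V(0)=(1,0,0)$.

  Parametrize $\Sigma$ by $(s,\eta) \mapsto (s,X(s,\eta),\eta)$. The ray
  issued from this point with direction $V$ has, at time $t$, the position
  \begin{displaymath}
    \Phi(s,\eta) := \left(X(s,\eta),\eta\right) + (t-s)\,v(s,\eta) \,.
  \end{displaymath}
  In these coordinates, $\partial_V = \partial_s + v_2\,\partial_\eta$.
  By~\eqref{eq:mu}, with $D^2H$ evaluated at $p^+$,
  \begin{displaymath}
    \partial_V\Phi = (t-s)\,\mu\,D^2H\,Df \,,\qquad
    \partial_\eta\Phi = (\partial_\eta X,1) + (t-s)\,D^2H\,\partial_\eta p^+ \,.
  \end{displaymath}
  Since $Df = \partial_x f \, (1,-\partial_\eta X)$, the last identity
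  in~\eqref{eq:contact} yields
  \begin{equation}
    \label{eq:jac}
    \det(\partial_s\Phi,\partial_\eta\Phi)
    = (t-s)\,\mu \left[ \frac{j_{aa}}{\partial_x f}\,\sigma
      + (t-s)\,\det D^2H \; \det(Df,\partial_\eta p^+) \right].
  \end{equation}
  At the origin, $\det D^2H=-1$, $Df=(1,0)$ and
  $\partial_\eta p^+=(0,-1)$. Thus, the coefficients of $\sigma$ and of
  $t-s$ in the bracket are both positive.

  Since $\partial_\eta\Phi_2$ is close to $1$, we can solve $\Phi_2=y$ for
  $\eta=\eta(t,y,s)$. Call $Z^\flat(t,y,s) \in \Sigma$ the corresponding
  foot of the ray, $\xi(t,y,s)$ the corresponding value of $\Phi_1$, and
  set $\bar\sigma := \sigma(Z^\flat)$. Note that
  $Z^\flat(t,y,t) = (t,X(t,y),y)$ and $\xi(t,y,t)=X(t,y)$. As
  $\partial_s\xi = \det(\partial_s\Phi,\partial_\eta\Phi)/\partial_\eta\Phi_2$,
  from~\eqref{eq:jac} we obtain
  \begin{equation}
    \label{eq:mono}
    \partial_s\xi \leq -c\,(t-s)^2
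    \qquad\mbox{whenever } s \leq t \mbox{ and } \bar\sigma \geq 0 \,.
  \end{equation}
  By~\eqref{eq:sigma}, $\partial_s\bar\sigma<0$. Hence, the equation
  $\bar\sigma=\delta$ defines a smooth $s=s_\delta(t,y)$, strictly
  decreasing in $\delta$, and $t-s_\delta(t,y)$ has the same sign as
  $t-\theta_\delta(y)$.

  \paragraph{Step 4: The compressive shock.}
  The surface $t=\theta_\delta(y)$ is non characteristic. Let $u^\delta$
  be the local smooth solution, with gradient near $0$, that equals
  $u+\delta f$ on it. It depends smoothly on $\delta$, and $u^0=u$. Thus,
  \begin{displaymath}
    u^\delta = u + \delta\,w^\delta \,,\qquad
    j(Z,\nabla w^\delta,\delta) = 0 \,,
  \end{displaymath}
  where $w^\delta(Z)$ is smooth in $(\delta,Z)$. On $\Gamma_\delta$, the
  covector $Q+\delta\,\nabla f = Q^+$ has the prescribed tangential
  components and solves $\HH=0$, so it coincides with $\nabla u^\delta$.
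  Therefore,
  \begin{equation}
    \label{eq:match}
    w^\delta = 0 \quad\mbox{ and }\quad \nabla w^\delta = \nabla f
    \qquad\mbox{on } \Gamma_\delta
  \end{equation}
  for $\delta>0$, and by continuity also for $\delta=0$. In particular,
  $\nabla w^0(0)=q_o$. The set $\{w^\delta=0\}$ is a smooth graph
  $x=X^\delta(t,y)$, tangent to $\Sigma$ along $\Gamma_\delta$.

  Set $\kappa^\delta(Z) := j_a(Z,\nabla w^\delta,\delta)$.
  By~\eqref{eq:match}, $\kappa^\delta=0$ on $\Gamma_\delta$. Apply
  \eqref{eq:rot} with $g=w^0$ and $b=0$. Since $\partial_t X^0(0,0)=0$,
  we find that $\partial_t\left[\kappa^\delta(t,X^\delta(t,y),y)\right]$
  equals $1$ at $\delta=t=y=0$, and so it is positive. Hence,
  \begin{equation}
    \label{eq:kappa}
    \kappa^\delta < 0 \qquad\mbox{on }
    \left\{ x=X^\delta(t,y) \,,\; t<\theta_\delta(y) \right\} .
  \end{equation}
  Finally, the convexity of $j$ in $a$ gives
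  $j(Z,\nabla w^\delta,a) \geq \kappa^\delta \, (a-\delta)$, so that at
  every $Z$
  \begin{equation}
    \label{eq:adm2}
    \HH(Q+a\,\nabla w^\delta) \geq -\kappa^\delta \, a \, (\delta-a)
    \qquad\mbox{for all } a \in [0,\delta] \,.
  \end{equation}

  \paragraph{Step 5: The pieces form a solution.}
  Let $\delta>0$. Define the Lipschitz functions $X_l \leq X_r$ by
  \begin{displaymath}
    \begin{array}{l@{\qquad}l@{\qquad}l}
      X_l := X^\delta \,, & X_r := X^\delta
      & \mbox{if } t \leq \theta_\delta(y) \,,
      \\[3pt]
      X_l := \xi\left(t,y,\min\{t,s_0\}\right) , & X_r := \xi(t,y,s_\delta)
      & \mbox{if } t \geq \theta_\delta(y) \,.
    \end{array}
  \end{displaymath}
  The two lines agree at $t=\theta_\delta(y)$, where $s_\delta=t<s_0$.
  By~\eqref{eq:mono}, the map $(t,y,s) \mapsto (t,\xi,y)$ is a
  homeomorphism from $\{s_\delta \leq s \leq \min\{t,s_0\}\}$ onto
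  $\{t \geq \theta_\delta(y),\, X_l \leq x \leq X_r\}$, and a
  diffeomorphism between the interiors. Let $s=s(Z)$ be given by its
  inverse, and define
  \begin{displaymath}
    \tilde U(Z) := \left\{
      \begin{array}{l@{\qquad}l}
        u(Z) & \mbox{if } x \leq X_l \,,
        \\[2pt]
        u(Z^\flat) + (t-s)\,(Q^+\cdot V)(Z^\flat) & \mbox{if } X_l < x < X_r \,,
        \\[2pt]
        u^\delta(Z) & \mbox{if } x \geq X_r \,.
      \end{array}
    \right.
  \end{displaymath}
  In the middle region, $Z=Z^\flat+(t-s)\,V$. On $\Sigma$ we have
  $Q^+\cdot\mathrm{d}Z^\flat=\mathrm{d}u$ and
  $V\cdot\mathrm{d}Q^+=\mathrm{d}\HH(Q^+)=0$. Hence,
  $\mathrm{d}\tilde U = Q^+\cdot\mathrm{d}Z$, that is,
  $\nabla\tilde U(Z)=Q^+(Z^\flat)$. Thus, $\tilde U$ is a smooth solution
  in each of the three open regions. They meet along four interfaces.
  \begin{itemize}
  \item The surface $\{x=X_r,\, t>\theta_\delta(y)\}$ consists of rays from
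    $\Gamma_\delta$. By~\eqref{eq:match}, these are characteristics of
    $u^\delta$, so that both $\tilde U$ and $\nabla\tilde U$ are continuous
    there.
  \item The surface $\{x=X_l,\, t \geq \theta_0(y)\}$ consists of rays from
    $\Gamma_0$, where $Q^+=Q$. These are characteristics of $u$, and again
    $\tilde U$ and $\nabla\tilde U$ are continuous.
  \item On $\{x=X_l,\, \theta_\delta(y) \leq t<\theta_0(y)\} \subset \Sigma$
    we have $s=t$. Here, $\tilde U$ is continuous and its gradient has the
    limits $Q$ from the left and $Q+\sigma\,\nabla f$ from the right, with
    $\sigma>0$.
  \item On $\{x=X_l,\, t<\theta_\delta(y)\}$ we have $w^\delta=0$. Here,
    $\tilde U$ is continuous and the two limits are $Q$ and
    $Q+\delta\,\nabla w^\delta$.
  \end{itemize}
  So, $\tilde U$ is Lipschitz continuous, uniformly in $\delta$. It is
  differentiable and solves~\eqref{eq:HJ} at each point outside the shock
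  \begin{displaymath}
    \mathcal{S} := \left\{ x=X_l(t,y) \,,\; t<\theta_0(y) \right\} .
  \end{displaymath}
  By~\eqref{eq:match}, $\mathcal{S}$ is a $\C1$ surface and the two
  expressions of the right limit agree on $\Gamma_\delta$. At
  $Z \in \mathcal{S}$, call $\nu$ the jump $\sigma\,\nabla f$ or
  $\delta\,\nabla w^\delta$. It is normal to $\mathcal{S}$ and points to
  the right, whence
  \begin{displaymath}
    \tilde U(Z+h) = \tilde U(Z) + Q\cdot h + \max\{\nu\cdot h,0\} + o(|h|) \,.
  \end{displaymath}
  The superdifferential at $Z$ is empty, and the subdifferential is the
  segment $[Q,Q+\nu]$. On this segment, $\HH \geq 0$ by~\eqref{eq:adm1},
  or by~\eqref{eq:kappa} and~\eqref{eq:adm2}. Therefore, $\tilde U$ is a
  solution.

  \paragraph{Step 6: Proof of~\ref{C1} and~\ref{C2}.}
  Fix $r>0$, independent of $\delta$, such that the above holds for
  $|t| \leq r$ and $|z| \leq 6r$. Set $t_1 := -2\,\theta_\delta(0)$, so
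  that $c\,\delta \leq t_1 \leq C\,\delta$, and let $|t| \leq t_1$.

  By~\eqref{eq:theta}, the points of $\mathcal{S}$ satisfy $t<0$ and
  $|z| \leq C\sqrt\delta$, and $\mathcal{S}$ contains an arc at each
  negative time. In the left and right regions, $|D^2\tilde U| \leq C$. In
  the middle region, \eqref{eq:mono} gives
  \begin{equation}
    \label{eq:D2}
    |D^2\tilde U| \leq C\,(t-s)^{-2} \,.
  \end{equation}
  There, $\sigma(Z^\flat)>0$, so that $s \leq -c\,\eta^2$ and
  $|z| \leq C\,(\sqrt{|s|}+t_1)$. If $|z| \geq r$ and $\delta$ is small, it
  follows that $t-s \geq c\,r^2$. Recall that $D\tilde U$ is continuous
  outside $\mathcal{S}$. Thus, the norm of $\tilde U(-t_1)$ in
  $\W2\infty(B_{6r}\setminus\overline{B_r})$ is bounded uniformly in
  $\delta$. We now fix $\delta$ so small that $\mathcal{S}$ lies in
  $\{|z|<r\}$ for $|t| \leq t_1$ and that Lemma~\ref{lem:cut} applies, and
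  we call $U$ the resulting global solution.

  Then, \ref{C1} holds. For $t>0$ there is no shock and $t-s \geq t$
  in~\eqref{eq:D2}, so that $D\tilde U(t)$ is Lipschitz continuous. This
  proves~\ref{C2}.

  \paragraph{Step 7: Proof of~\ref{C3}.}
  Let $Z_o := (-t_1,X^\delta(-t_1,0),0)$. Since $-t_1<\theta_\delta(0)$,
  by~\eqref{eq:kappa} there are $k>0$ and a neighborhood
  $\mathcal{N} \subset \{t<0\}$ of $Z_o$ where $\kappa^\delta \leq -k$ and,
  for $t \geq -t_1$, $U=\max\{u,u^\delta\}$. Take a non negative
  $\chi \in \C\infty_c(\mathcal{N})$ with $\chi(Z_o)>0$. For $\epsilon>0$,
  set
  \begin{displaymath}
    \phi := \tfrac12\,(u+u^\delta) + \epsilon\,\chi \,,\qquad
    \overline U := \max\{u,u^\delta,\phi\} \mbox{ in } \mathcal{N} \,,\qquad
    \overline U := U \mbox{ elsewhere.}
  \end{displaymath}
  Then, $\overline U \geq U$, with equality outside the support of $\chi$
  and strict inequality at $Z_o$. In $\mathcal{N}$, any element of the
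  subdifferential of $\overline U$ is a convex combination
  \begin{displaymath}
    \lambda_0\nabla u + \lambda_1\nabla u^\delta + \lambda_2\nabla\phi
    = Q + a\,\nabla w^\delta + \epsilon\,\lambda_2\,\nabla\chi \,,\qquad
    a = \delta\left(\lambda_1+\tfrac12\lambda_2\right).
  \end{displaymath}
  Both $a$ and $\delta-a$ are at least $\delta\lambda_2/2$, and one of them
  is at least $\delta/2$. By~\eqref{eq:adm2}, the value of $\HH$ on this
  covector is at least
  $\lambda_2 \left(k\,\delta^2/4 - C\,\epsilon \sup|\nabla\chi|\right)$,
  which is non negative for $\epsilon$ small. Hence, $\overline U$ is an
  upper barrier.
\end{proofof}

\begin{proofof}{Theorem~\ref{thm:S}}
  We prescribe the solution at the focusing time through a generating
  function, and we follow the characteristics in both time directions.

  \paragraph{Step 1: Asymptotic coordinates.}
  Near $p=0$, the form $D^2H$ has two smooth fields of null directions.
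  Let $\gamma$ be an integral curve of one of them. Differentiating
  $D^2H(\dot\gamma,\dot\gamma)=0$ and using~\textbf{(S)}, we get
  $D^2H(\dot\gamma,\ddot\gamma)=0$. Hence, $\ddot\gamma$ is parallel to
  $\dot\gamma$, and $\gamma$ is straight.

  Choose smooth coordinates $(\alpha,\beta)$, vanishing at $p=0$, whose
  level curves are these segments. After multiplying them by a constant,
  the chart contains $\mathcal{R}_2$, where
  $\mathcal{R}_i := \{|\alpha| \leq i,\, |\beta| \leq i\}$. The coordinate
  vector fields $n_1=\partial_\alpha$ and $n_2=\partial_\beta$ are null for
  $D^2H$. As the level curves are straight,
  $D^2\beta(n_1,n_1) = D^2\alpha(n_2,n_2) = 0$. Therefore, for any smooth $F$,
  \begin{equation}
    \label{eq:DF}
    D^2F(n_1,n_1) = F_{\alpha\alpha} + b_1 \, F_\alpha \,,\qquad
    D^2F(n_2,n_2) = F_{\beta\beta} + b_2 \, F_\beta \,,
  \end{equation}
  with $b_1 := D^2\alpha(n_1,n_1)$ and $b_2 := D^2\beta(n_2,n_2)$. Fix $k>0$
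  such that $|b_1|, |b_2| \leq k$ on $\mathcal{R}_2$.

  \paragraph{Step 2: The generating function.}
  Let $g$ be the smooth even function that vanishes on $[-1,1]$ and solves
  $g''=k\,g'+e^{-1/(s-1)}$ for $s>1$. Let $m(s) := 1+\cosh(2k)-\cosh(ks)$.
  Then,
  \begin{displaymath}
    \begin{array}{l@{\qquad}l@{\qquad}l@{\qquad}l}
      g>0\,, & s\,g'>0\,, & g''>k\,|g'| & \mbox{for } |s|>1 \,,
      \\[2pt]
      m>0\,, & s\,m' \leq 0\,, & -m''>k\,|m'| & \mbox{for } |s| \leq 2 \,.
    \end{array}
  \end{displaymath}
  Define $G := g(\alpha)\,m(\beta) - g(\beta)\,m(\alpha)$. It vanishes on
  $\mathcal{R}_1$. By~\eqref{eq:DF}, on
  $\mathcal{R}_2\setminus\mathcal{R}_1$,
  \begin{equation}
    \label{eq:G}
    D^2G(n_1,n_1)>0 \,,\qquad D^2G(n_2,n_2)<0 \,,\qquad
    \alpha\,G_\alpha - \beta\,G_\beta>0 \,.
  \end{equation}
  Consider the maps $F_t := DG+t\,DH$ on $\mathcal{R}_2$. In the basis
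  $(n_1,n_2)$, the symmetric form $D^2G+t\,D^2H$ has the same diagonal
  entries as $D^2G$. By~\eqref{eq:G}, the Jacobian determinant of $F_t$ is
  negative outside $\mathcal{R}_1$, for all $t$. On $\mathcal{R}_1$ it
  equals $t^2\det D^2H$, which is negative for $t \neq 0$.

  Write $F_0 = G_\alpha\,D\alpha + G_\beta\,D\beta$. Since $\mathcal{R}_2$
  is contractible, the frame $(D\alpha,D\beta)$ can be deformed into a
  constant one. The last inequality in~\eqref{eq:G} then shows that
  $F_0 \neq 0$ on $\partial\mathcal{R}_2$ and that
  $\deg(F_0,\mathcal{R}_2,0)=\pm1$. Hence, there is $r>0$ such that
  $\deg(F_t,\mathcal{R}_2,z)=\pm1$ for $|t| \leq r$ and $|z| \leq 6r$. If
  moreover $(t,z) \neq 0$, the Jacobian determinant is negative at every
  preimage of $z$, because $F_0=0$ on $\mathcal{R}_1$. So, there is exactly
  one preimage $P(t,z)$, and $P$ is smooth outside the origin.

  \paragraph{Step 3: Proof of~\ref{S1}.}
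  Define $\tilde U := P\cdot z - G(P) - t\,H(P)$. From $z=F_t(P)$ we get
  $\nabla\tilde U = (-H(P),P)$. Thus, $\tilde U$ is a smooth solution
  outside the origin, with bounded gradient. It extends to a Lipschitz
  function, which is a solution by~\ref{F4}. For $t_1$ small,
  Lemma~\ref{lem:cut} yields a global solution $U$ that is smooth outside
  the origin.

  Near $0$, call $DL$ the inverse of $DH$, where
  $L\left(DH(p)\right) = p\cdot DH(p)-H(p)$. If $t \neq 0$ and $\xi := z/t$
  is small, then $P=DL(\xi) \in \mathcal{R}_1$ and
  \begin{equation}
    \label{eq:cone}
    U(t,z) = t \, L(\xi) \,.
  \end{equation}
  As $L$ is not affine near $0$, $U$ is not differentiable at the origin.

  \paragraph{Step 4: Proof of~\ref{S2} and~\ref{S3}.}
  For a small $\rho>0$, let
  \begin{displaymath}
    \ell(\xi) := \rho - |\xi_1| - \frac{\xi_2^2}{16\,\rho} \,,\qquad
    \Psi := \left(\max\{\ell,0\}\right)^2 .
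  \end{displaymath}
  The support of $\Psi$ is a lens contained in $B_{5\rho}$, and we take
  $\rho$ so small that~\eqref{eq:cone} holds for $\xi \in B_{5\rho}$. In the
  lens, $|\partial_2\ell| \leq 1/2$ and, for $\xi_1 \neq 0$,
  $|\partial_1\ell|=1$. Hence, $D^2H(0)(D\ell,D\ell) \geq 3/4$. For
  $\Lambda \geq 1$ and $t \in \left[-t_1,0\right[$, set
  \begin{displaymath}
    \overline U(t,z) := U(t,z) + \Lambda\,|t|\,\Psi(z/t) \,.
  \end{displaymath}
  This function is Lipschitz continuous, and tends to $U(0)$ as
  $t \to 0^-$. Where $\ell \leq 0$, it is differentiable and
  $\nabla\overline U=\nabla U$. Where $\ell>0$ and $\xi_1=0$, it has a
  concave kink and its subdifferential is empty. Where $\ell>0$ and
  $\xi_1 \neq 0$, we have $\overline U = t\,(L-\Lambda\Psi)(\xi)$. Using
  $\xi=DH(P)$ and Taylor's formula,
  \begin{eqnarray*}
    \HH(\nabla\overline U)
    & = & -\Lambda\,\Psi + H(P-\Lambda\,D\Psi) - H(P)
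          + \Lambda\,DH(P)\cdot D\Psi
    \\
    & = & \left( -\Lambda + 2\,\Lambda^2\,D^2H(\tilde p)(D\ell,D\ell) \right)\Psi
  \end{eqnarray*}
  for some $\tilde p$ between $P$ and $P-\Lambda\,D\Psi$. If $\Lambda=1$,
  then $\tilde p=O(\rho)$, so that $D^2H(\tilde p)(D\ell,D\ell) \geq 1/2$
  for $\rho$ small. If $H$ is quadratic, this inequality holds for every
  $\Lambda$. In both cases,
  $\HH(\nabla\overline U) \geq (\Lambda^2-\Lambda)\,\Psi \geq 0$, and
  $\overline U$ is an upper barrier.

  Exchange the roles of the two variables, setting
  $\Psi^*(\xi_1,\xi_2) := \Psi(\xi_2,\xi_1)$ and
  $\underline U := U - \Lambda\,|t|\,\Psi^*(z/t)$. The kink is now convex, so
  that the superdifferential is empty there. Since $H_{22}(0)=-1$, the same
  computation gives
  $\HH(\nabla\underline U) \leq (\Lambda-\Lambda^2)\,\Psi^* \leq 0$ elsewhere.
  Thus, $\underline U$ is a lower barrier.

  Finally, $\Psi$ and $\Psi^*$ are at least $\rho^2/16$ on $B_{\rho/2}$. At
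  time $-t_1$, both barriers therefore differ from $U$ by at least
  $\Lambda\,t_1\,\rho^2/16$ on $B_{\rho t_1/2}$. This proves~\ref{S2} and,
  taking $\Lambda$ large, also~\ref{S3}.
\end{proofof}

\section{Proofs Related to \S~\ref{sec:Char}}
\label{sec:pChar}

\begin{proofof}{Theorem~\ref{thm:main}}
  Let $D^2H(p_*)$ have eigenvalues of both signs. Choose a plane $\Pi$
  through the origin on which this form has signature $(1,1)$. The
  restriction of $D^2H(p)$ to $\Pi$ keeps this signature for all $p$ in a
  neighborhood $\Omega$ of $p_*$ in $p_*+\Pi$. There are two cases.

  Assume first that there are $p_o \in \Omega$ and $n \in \Pi$ with
  $D^2H(p_o)(n,n)=0$ and $D^3H(p_o)(n,n,n) \neq 0$. Choose $e=\pm n$ so that
  $D^3H(p_o)(e,e,e)>0$, and $e' \in \Pi$ so that $D^2H(p_o)(e,e')=1$. Then,
  $e$ and $e'$ are independent and the section~\eqref{eq:section}
  satisfies~\textbf{(C)}.

  Otherwise, take $p_o=p_*$ and a basis $e,e'$ of $\Pi$ in which $D^2H(p_*)$
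  reads $\diag(1,-1)$. Then, the section~\eqref{eq:section}
  satisfies~\textbf{(S)}.

  By Theorem~\ref{thm:C} or Theorem~\ref{thm:S}, the section admits a
  solution that is of class $\C{1,1}$ at time $T$, is not differentiable at
  some point with $0<t<T$, and has an upper barrier differing from it at
  $t=0$. Call $U$ and $\overline U$ the lifts of this solution and of its
  barrier, see Lemma~\ref{lem:lift}. Set $U_o := U(0)$ and
  $\psi := \overline U(0)-U(0)$. Since $\pi$ is linear and onto, \ref{M1}
  and~\ref{M2} hold, and $\psi \not\equiv 0$. Lemma~\ref{lem:barrier}, with
  $\underline U=U$, gives~\ref{M3}.
\end{proofof}

\begin{proofof}{Corollary~\ref{cor:char}}
  The signature of $D^2H$ is constant. If $H$ is neither convex nor concave,
  Theorem~\ref{thm:main} shows that~\textbf{(U)} and~\textbf{(P)} both fail.

  Conversely, replacing $U$ by $-U$ and $H(p)$ by $-H(-p)$ if necessary,
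  assume $D^2H>0$. Let $W \in \C1$ and $U_o \in I_T(W)$. By~\ref{F1}, we may
  add to $H$ a convex function vanishing on a large ball, and so assume that
  $H$ is superlinear. With $H^*$ the Legendre transform of $H$, the
  Hopf--Lax formula reads
  \begin{displaymath}
    W(x) = \min_{y} \left[ U_o(y) + T\,H^*\!\left(\frac{x-y}{T}\right) \right].
  \end{displaymath}
  Since $W$ is differentiable, the minimum is attained at $y=y_T(x)$, where
  $y_\tau(x) := x-\tau\,DH\left(DW(x)\right)$. Each map $y_\tau$ is continuous
  and at bounded distance from the identity, hence it is onto by Brouwer's
  theorem. For $\tau=T$, this shows that $W$ determines $U_o$ everywhere,
  proving~\textbf{(U)}. For $0<\tau<T$, it shows that every point at time
  $T-\tau$ is interior to a minimizing segment. At such a point the solution
  is touched, from above and from below, by smooth functions.
  This proves~\textbf{(P)}.
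\end{proofof}

\section{Proofs Related to \S~\ref{sec:Geo}}
\label{sec:pGeo}

\begin{proofof}{Theorem~\ref{thm:quad}}
  Take $p_o=0$ and $e,e'$ with $Ae\cdot e=1$, $Ae'\cdot e'=-1$ and
  $Ae\cdot e'=0$. The section~\eqref{eq:section} is $K(q)=(q_1^2-q_2^2)/2$,
  which satisfies~\textbf{(S)}. For this Hamiltonian, the transformation
  $U \mapsto \lambda^2\,U(t,z/\lambda)$ preserves solutions and barriers.
  Hence, in~\ref{S3} we may assume that $\pi(B) \subset B_R$. Let $U$ be the
  lift of the solution given by Theorem~\ref{thm:S}, and set $U_o^* := U(0)$
  and $W := U(T)$. Both functions are smooth by~\ref{S1}. They have compact
  support if $d=2$, since $\pi$ is then invertible.

  If $V_o \in \Lip(\R^d;\R)$ coincides with $U_o^*$ outside $B$, then
  $N := \sup|V_o-U_o^*|$ is finite. By~\ref{S3} and Lemma~\ref{lem:lift}, $U$
  has barriers with $\underline U(0) \leq V_o \leq \overline U(0)$.
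  Lemma~\ref{lem:barrier} then gives~\ref{G1}.

  Thus, $I_T(W)$ contains $U_o^*+\psi$ for every Lipschitz $\psi$ supported
  in $B$. These functions form an infinite dimensional affine space, and
  their values at a point of $B$ are unbounded in both directions, which
  proves~\ref{G2}. Finally, given a Lipschitz function on a compact subset of
  $B$, extend it to some $F \in \Lip(\R^d;\R)$ and take
  $\chi \in \C\infty_c(B)$ equal to $1$ on that subset. By~\ref{G1},
  $\chi\,F+(1-\chi)\,U_o^*$ belongs to $I_T(W)$, proving~\ref{G3}.
\end{proofof}

\end{document}
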